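\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NB}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Global well-posedness of the 4-$d$ cubic stochastic NLB]
{A short proof of global well-posedness for the cubic stochastic nonlinear beam equation on the four-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

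\begin{document}

\begin{abstract}
We revisit the renormalized defocusing cubic beam equation on $\T^4$ forced by space-time white noise. Chapouto, Li, and Liu proved its pathwise global well-posedness in $H^s\times H^{s-2}$, $s>\frac74$, by the $I$-method. We give a short, self-contained proof that covers all $s\ge\frac43$. Each Wick power is split into a logarithmically bounded function and a polynomially small distribution. The small parts go into a linear equation, and the rest of the solution has finite energy, which we bound by the linear Gronwall inequality. No $I$-operator, commutator estimate, or Strichartz estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the defocusing cubic stochastic nonlinear beam equation (SNLB):
\begin{equation}\label{SNLB}
\begin{cases}
\dt^2u+\Delta^2u+u^3=\xi,\\
(u,\dt u)|_{t=0}=(u_0,u_1)\in\HH^s:=H^s(\T^4)\times H^{s-2}(\T^4).
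\end{cases}
\end{equation}
Here $\T^4=(\R/\Z)^4$, the unknown is real-valued, and $\xi$ is space-time white noise. Our purpose is to give a simple proof of the pathwise global well-posedness theorem of Chapouto-Li-Liu \cite[Theorem 1.3]{CLL}.

Solutions of \eqref{SNLB} are not expected to be functions, so the cube must be renormalized. We use the renormalization of \cite{CLL}, which comes from \cite{DPD,GKO}. The solution $\Psi$ of the linear problem with zero data is the limit of
\begin{equation}\label{Psi}
\Psi_M(t,x)=\sum_{n\in\Z^4,\,|n|\le M}e_n(x)\int_0^t\frac{\sin((t-t')|2\pi n|^2)}{|2\pi n|^2}\,d\beta_n(t').
\end{equation}
In this formula $e_n(x)=e^{2\pi in\cdot x}$, the quotient means $t-t'$ when $n=0$, and the $\beta_n$ are complex Brownian motions with $\E|\beta_n(t)|^2=t$, independent apart from the relation $\beta_{-n}=\overline{\beta_n}$. Put $\sigma_M(t)=\E[\Psi_M(t,x)^2]$ and
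\[
H_1(x;\sigma)=x,\qquad H_2(x;\sigma)=x^2-\sigma,\qquad H_3(x;\sigma)=x^3-3\sigma x.
\]
The Wick powers of $\Psi$, written $\mathcal W_\sigma(\Psi^\ell)$ in \cite{CLL}, are
\begin{equation}\label{Wick}
\Xi_\ell=\lim_{M\to\infty}\Xi_{\ell,M},\qquad \Xi_{\ell,M}=H_\ell(\Psi_M;\sigma_M),\qquad \ell=1,2,3.
\end{equation}
We construct these limits in Lemma \ref{LEM:wick}. Let $\Xi=(\Xi_1,\Xi_2,\Xi_3)$ and, for any triple $h=(h_1,h_2,h_3)$, set
\[
Q(v;h)=3v^2h_1+3vh_2+h_3.
\]
By definition, $u=\Psi+v$ solves the Wick renormalized SNLB if $v$ solves, in the Duhamel sense,
\begin{equation}\label{veq}
\begin{cases}
\dt^2v+\Delta^2v+v^3+Q(v;\Xi)=0,\\
\vec v(0)=(u_0,u_1),
\end{cases}
\end{equation}
where $\vec v=(v,\dt v)$.

\begin{theorem}\label{THM:main}
Let $s\ge\frac43$. Then the Wick renormalized defocusing cubic SNLB is pathwise globally well-posed in $\HH^s$. That is, the following statements hold on an event of probability one that does not depend on the data.

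For every $(u_0,u_1)\in\HH^s$, the problem \eqref{veq} has a unique solution $v\in C(\R_+;H^{4/3})$. For every $0<\eps\le\frac23$, it satisfies
\[
(v,\dt v)\in C(\R_+;\HH^{s'}),\qquad s'=\min(s,2-\eps),
\]
and the map $(u_0,u_1)\mapsto\vec v$ is continuous from $\HH^s$ to $C([0,T];\HH^{s'})$ for each $T>0$.
\end{theorem}

The range $s>\frac74$ is \cite[Theorem 1.3]{CLL}. The basic obstacle is that $v$ falls just short of $H^2$ even for smooth data, so one cannot use the energy
\begin{equation}\label{energy}
E(\vec v)=\int_{\T^4}\Big(\frac12(\dt v)^2+\frac12(\Delta v)^2+\frac14v^4\Big)dx.
\end{equation}
The proof in \cite{CLL} follows the scheme that Gubinelli-Koch-Oh-Tolomeo \cite{GKOT} devised for the wave equation on $\T^2$; see \cite{Tolomeo,LLO} for other uses of it. One estimates $E(I_N\vec v)$, where $I_N$ is the smoothing operator of \cite{CKSTT}. This takes three commutator estimates, a superlinear Gronwall argument, and an iteration along a rapidly growing sequence of parameters $N_k$. In addition, the local theory of \cite{CLL} uses Strichartz estimates obtained from $\ell^2$-decoupling.

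Let us describe our argument. We apply no multiplier to the equation, and use instead that $Q(v;\Xi)$ is linear in $\Xi$. For large $N$ we write $\Xi=a+b$ on $[0,T]$, where
\[
|a_\ell|\les(K\log N)^\ell,\qquad \|b\|_{L^1([0,T];W^{-2/3,6})}\le N^{-3},
\]
and $K$ depends only on $T$. Starting at a time $t_0$, we then write $v=y+w$ with
\[
\dt^2y+\Delta^2y=-Q(v;b),\qquad \dt^2w+\Delta^2w=-v^3-Q(v;a).
\]
The frequencies of $\vec v(t_0)$ above $N$ are assigned to $y$ and the others to $w$. Thus $w$ has finite energy, initially at most $N^{3/2}$. Until $E(\vec w)+\|\vec v\|_{\HH^{4/3}}^2$ reaches size $N^2$, the function $y$ is too small to matter, and the energy grows exponentially at rate $O(K\log N)$. Passing from $N^{3/2}$ to $N^2$ at this rate takes a time of order $1/K$, however large $\vec v(t_0)$ is. This excludes blowup.

To make $b$ so small, we cut the noise at frequency $N^{12}$, far above the cutoff $N$ for the data. This costs only a constant factor in $K$, and it allows very crude estimates everywhere else. In the $I$-method, by contrast, the noise and the solution are filtered at the same frequency.

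The ideas combined here have well-known sources. Splitting rough data by frequency is due to Bourgain \cite{Bourgain}; our energy estimate for the large part is in the spirit of the version by Gallagher-Planchon \cite{GP}, which builds on work of Calder\'on. The Gronwall estimate for bounded coefficients is that of Burq-Tzvetkov \cite{BT}. The observation that the logarithmic variance of $\Psi$ permits time steps independent of the data is from \cite{GKOT}. Playing a logarithmic bound against a polynomial rate of convergence goes back to Nelson \cite{Nelson}. For parabolic equations, Gubinelli-Hofmanov\'a \cite{GH} split the stochastic terms so as to obtain a rough, essentially linear equation coupled to a regular nonlinear one. Closest to our strategy is the work of Hairer-Rosati \cite{HR} on the two-dimensional stochastic Navier-Stokes equations, where a solution-dependent frequency splitting and paracontrolled calculus lead to an energy estimate with a logarithmic loss.

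\begin{remark}\rm
(i) In \cite{CLL}, the Wick powers are limits of the same sequence \eqref{Wick}, and for $s>\frac74$ the local solution is continuous with values in $H^{4/3}$. By the uniqueness in Proposition \ref{PROP:LWP}, it is the solution of Theorem \ref{THM:main}.

\smallskip\noindent
(ii) The paper \cite{CLL} also treats the local theory for general powers and the Gibbs measure for a damped equation. We neither use nor reprove those separate results. The only outside facts that we use are the textbook ones stated in Section \ref{SEC:prelim}.
\end{remark}

\section{Preliminaries}\label{SEC:prelim}

The notation $A\les B$ means $A\le CB$ with an absolute constant $C$; any dependence on parameters is shown by subscripts. We abbreviate $L^q(J;X)$ to $L^q_JX$, and to $L^q_TX$ when $J=[0,T]$. The norm of a triple is the sum of the norms of its entries. We write $\pi_N$ for the Fourier projection to $\{|n|\le N\}$ and $\pi_N^\perp=1-\pi_N$.

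\subsection{Deterministic tools}

Let $\jb\nabla$ be the multiplier with symbol $\jb n=(1+|n|^2)^{1/2}$, and let $\|f\|_{W^{r,p}}=\|\jb\nabla^rf\|_{L^p}$ and $H^r=W^{r,2}$. For fixed $1<p<\infty$, these spaces decrease as $r$ increases, $\|f\|_{W^{1,p}}$ is equivalent to $\|f\|_{L^p}+\|\nabla f\|_{L^p}$, and complex interpolation gives $[L^p,W^{1,p}]_\theta=W^{\theta,p}$. We use the following Sobolev embeddings on $\T^4$:
\begin{equation}\label{Sob}
H^{1/3}\subset L^{12/5},\qquad H^1\subset L^4,\qquad H^{4/3}\subset L^6,\qquad H^2\subset L^{24}.
\end{equation}
For all of these facts, see \cite[Chapter 13]{Taylor}.

The solution of $\dt^2z+\Delta^2z=G$ on $J=[t_0,t_1]$ is given by Duhamel's formula
\[
z(t)=\cos((t-t_0)\Delta)z(t_0)+\frac{\sin((t-t_0)\Delta)}{\Delta}\dt z(t_0)+\int_{t_0}^t\frac{\sin((t-t')\Delta)}{\Delta}G(t')\,dt'.
\]
For $r\in\R$, Plancherel's theorem and Minkowski's inequality give
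\begin{equation}\label{lin}
\|\vec z\|_{C(J;\HH^r)}\les(1+|J|)\big(\|\vec z(t_0)\|_{\HH^r}+\|G\|_{L^1_JH^{r-2}}\big).
\end{equation}
If the right-hand side is finite for $r=2$, then
\begin{equation}\label{id}
E(\vec z(t))=E(\vec z(t_0))+\int_{t_0}^t\int_{\T^4}\dt z\,(G+z^3)\,dx\,dt'.
\end{equation}
Indeed, for $(\pi_Mz,\pi_MG)$ in place of $(z,G)$ this follows by differentiating \eqref{energy}, and \eqref{lin} and \eqref{Sob} allow us to let $M\to\infty$.

One product estimate will be enough for the whole paper.

\begin{lemma}\label{LEM:prod}
For $0\le\theta\le1$ and smooth $f,g,h$, we have
\[
\|fgh\|_{H^{-\theta}}\les_\theta\|f\|_{H^{4/3}}\|g\|_{H^{4/3}}\|h\|_{W^{-\theta,6}}.
\]
\end{lemma}

\begin{proof}
Normalize $\|f\|_{H^{4/3}}=\|g\|_{H^{4/3}}=1$. By the Leibniz rule, H\"older's inequality, and \eqref{Sob},
\begin{align*}
\|fg\phi\|_{L^{6/5}}&\le\|f\|_{L^6}\|g\|_{L^6}\|\phi\|_{L^2}\les\|\phi\|_{L^2},\\
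\|\nabla(fg\phi)\|_{L^{6/5}}&\le\|f\|_{L^6}\|g\|_{L^6}\|\nabla\phi\|_{L^2}\\
&\quad+\big(\|\nabla f\|_{L^{12/5}}\|g\|_{L^6}+\|f\|_{L^6}\|\nabla g\|_{L^{12/5}}\big)\|\phi\|_{L^4}\les\|\phi\|_{H^1}.
\end{align*}
By interpolation, multiplication by $fg$ is bounded from $H^\theta$ to $W^{\theta,6/5}$. The lemma is the dual statement.
\end{proof}

By density, Lemma \ref{LEM:prod} defines $fgh$ whenever the three norms on the right are finite. The result does not depend on $\theta$, and it is the pointwise product when $h\in L^6$. Since $1\in H^{4/3}$, we obtain, for $R\ge1$ and $\|f\|_{H^{4/3}},\|g\|_{H^{4/3}}\le R$,
\begin{align}
\|Q(f;h)\|_{H^{-\theta}}&\les_\theta R^2\|h\|_{W^{-\theta,6}},\label{Q1}\\
\|Q(f;h)-Q(g;h)\|_{H^{-\theta}}&\les_\theta R\,\|h\|_{W^{-\theta,6}}\|f-g\|_{H^{4/3}}.\label{Q2}
\end{align}

\subsection{Tools from stochastic analysis}

We need two classical facts; see \cite[Chapters 3 and 5]{Janson}. If $X,Y$ are real, centered, and jointly Gaussian, then
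\begin{equation}\label{orth}
\E\big[H_\ell(X;\E X^2)H_\ell(Y;\E Y^2)\big]=\ell!\,(\E[XY])^\ell.
\end{equation}
If $Z$ is a polynomial of degree at most three in jointly Gaussian variables, then
\begin{equation}\label{hyp}
\|Z\|_{L^p(\Omega)}\les_p\|Z\|_{L^2(\Omega)},\qquad 2\le p<\infty.
\end{equation}

The next lemma is the usual construction of Wick powers, as in \cite{GKO}. We include the proof and record the rate of convergence.

\begin{lemma}\label{LEM:wick}
Let $T>0$, $0<\theta\le1$, and $\ell\in\{1,2,3\}$. The limit \eqref{Wick} exists in $L^6(\Omega;L^6_TW^{-\theta,6})$, and for $M\ge2$,
\begin{equation}\label{rate}
\sup_{t\le T}\sigma_M(t)\les_T\log M,\qquad
\|\Xi_\ell-\Xi_{\ell,M}\|_{L^6(\Omega;L^6_TW^{-\theta,6})}\les_{T,\theta}M^{-\theta/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t\le T$ and omit it from the notation. Applying the It\^o isometry to \eqref{Psi}, we find for $M\le M'$ that
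\[
\E[\Psi_M(x)\Psi_{M'}(x')]=\Gamma_M(x-x'),\qquad \Gamma_M=\sum_{|n|\le M}c_ne_n,\qquad 0\le c_n\les_T\jb n^{-4}.
\]
In particular, $\sigma_M=\Gamma_M(0)\les_T\log M$.

Let $M\le M'\le2M$ and $D=\Xi_{\ell,M'}-\Xi_{\ell,M}$. By \eqref{orth}, we have $\E[D(x)D(x')]=\ell!\,(\Gamma_{M'}^\ell-\Gamma_M^\ell)(x-x')$. Hence
\[
\E|\jb\nabla^{-\theta}D(x)|^2=\ell!\sum_{M<\max_j|n_j|\le M'}\frac{c_{n_1}\cdots c_{n_\ell}}{\jb{n_1+\dots+n_\ell}^{2\theta}}.
\]
By symmetry, it suffices to sum over $|n_1|>M$, where $c_{n_1}\les_TM^{-4}$. Replacing the variable $n_1$ by $n=n_1+\dots+n_\ell$, we get
\[
\E|\jb\nabla^{-\theta}D(x)|^2\les_T\sigma_{2M}^{\ell-1}M^{-4}\sum_{|n|\le6M}\jb n^{-2\theta}
\les_T(\log M)^2M^{-2\theta}\les_\theta M^{-\theta}.
\]
Now use \eqref{hyp} with $p=6$ and integrate in $(t,x)$. This bounds the norm of $D$ in $L^6(\Omega;L^6_TW^{-\theta,6})$ by $C_{T,\theta}M^{-\theta/2}$. Summing over dyadic blocks gives the Cauchy property and \eqref{rate}.
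\end{proof}

Using the lemma for $T\in\NB$ and $\theta^{-1}\in\NB$, we see that almost surely
\begin{equation}\label{reg}
\Xi_1,\Xi_2,\Xi_3\in L^6_TW^{-\theta,6}\quad\text{for all }T>0\text{ and }0<\theta\le1.
\end{equation}

\section{Local well-posedness of the cubic SNLB}

At regularity $\frac43$ and above, the local theory is a direct consequence of \eqref{lin} and Lemma~\ref{LEM:prod}.

\begin{proposition}\label{PROP:LWP}
Assume \eqref{reg}, let $s,s'$ be as in Theorem \ref{THM:main}, and let $(u_0,u_1)\in\HH^s$.

\smallskip\noindent
\textup{(i)} The problem \eqref{veq} has a maximal solution $v\in C([0,T_*);H^{4/3})$, $T_*>0$, of which every solution continuous in $H^{4/3}$ is a restriction. If $T_*<\infty$, then
\begin{equation}\label{BA}
\lim_{t\nearrow T_*}\|\vec v(t)\|_{\HH^{4/3}}=\infty.
\end{equation}

\smallskip\noindent
\textup{(ii)} For $T<T_*$, we have $\vec v\in C([0,T];\HH^{s'})$. The solution map into this space is defined near $(u_0,u_1)$ in $\HH^s$ and is continuous at $(u_0,u_1)$.
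\end{proposition}

\begin{proof}
Write $F_t(f)=f^3+Q(f;\Xi(t))$ and $m_\theta(t)=1+\|\Xi(t)\|_{W^{-\theta,6}}$, so that $m_\theta\in L^6([0,T])$ for every $T$. Let $f,g$ lie in the ball of radius $R\ge1$ in $H^{4/3}$. By \eqref{Q1}, \eqref{Q2}, and $H^{4/3}\subset L^6$,
\begin{equation}\label{F}
\begin{aligned}
\|F_t(f)\|_{H^{-\theta}}&\les_\theta R^3m_\theta(t),\\
\|F_t(f)-F_t(g)\|_{H^{-\theta}}&\les_\theta R^2m_\theta(t)\|f-g\|_{H^{4/3}}.
\end{aligned}
\end{equation}

(i) Prescribe data of $\HH^{4/3}$-norm at most $A$ at a time $t_0\le T$. Let $J=[t_0,t_0+\delta]$ with $\delta\le1$, and let $R=C(1+A)$ with $C$ a large absolute constant. Apply \eqref{lin} with $r=\frac43$ and \eqref{F} with $\theta=\frac23$. They show that the Duhamel map is a contraction on the ball of radius $R$ in $C(J;H^{4/3})$ as soon as
\[
R^2\int_Jm_{2/3}\,dt\le R^2\delta^{5/6}\|m_{2/3}\|_{L^6([0,T+1])}
\]
is small enough. For fixed $\Xi$, the existence time $\delta$ thus depends only on $A$ and $T$. Uniqueness follows from \eqref{lin}, the second bound in \eqref{F}, and Gronwall's inequality. Gluing local solutions gives the maximal one. If $T_*<\infty$ and \eqref{BA} failed, we could restart with a fixed $\delta$ at times arbitrarily close to $T_*$, contradicting maximality.

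(ii) Take $r=s'$ in \eqref{lin} and $\theta=2-s'\in(0,\frac23]$ in \eqref{F}. The first bound in \eqref{F} gives $\vec v\in C([0,T];\HH^{s'})$. Let $R=1+\|v\|_{C([0,T];H^{4/3})}$, and let $z$ be the maximal solution for other data in $\HH^s$. As long as $t\le T$ and $\|z\|_{H^{4/3}}\le R$ on $[0,t]$, the second bound and Gronwall's inequality give
\[
\|\vec z(t)-\vec v(t)\|_{\HH^{s'}}\le C(T,R,s',\Xi)\,\|\vec z(0)-\vec v(0)\|_{\HH^s}.
\]
If the data are so close that the right-hand side is at most $\frac12$, then $\|z\|_{H^{4/3}}$ cannot reach $R$, and $z$ cannot blow up, by time $T$. Hence $z$ exists on $[0,T]$ and the estimate holds there.
\end{proof}

\section{Pathwise global well-posedness of the cubic SNLB}

We split the Wick powers in Subsection \ref{SUB:split}, and use the splitting to rule out \eqref{BA} in Subsection \ref{SUB:proof}.

\subsection{Splitting of the Wick powers}\label{SUB:split}

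\begin{lemma}\label{LEM:split}
For each $T>0$ there is a deterministic $K=K(T)\ge1$ with the following property. Almost surely, for every sufficiently large integer $N$, there is a decomposition $\Xi=a+b$ on $[0,T]\times\T^4$ such that
\begin{equation}\label{split}
\|a_\ell\|_{L^\infty([0,T]\times\T^4)}\le4(K\log N)^\ell\quad(\ell=1,2,3),
\qquad \|b\|_{L^1_TW^{-2/3,6}}\le N^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
For $N\ge3$, let $M=N^{12}$. By \eqref{rate}, we can choose $K\ge1$, independently of $N$, so that $\sigma_M(t)\le\frac1{120}K^2\log N$ on $[0,T]$. Set
\[
\lambda=K\log N,\qquad a_\ell=\Xi_{\ell,M}\mathbf 1_{\{|\Psi_M|\le\lambda\}},\qquad b_\ell=\Xi_\ell-a_\ell.
\]
Since $\sigma_M\le\lambda^2$, the formulas for $H_\ell$ give $|a_\ell|\le4\lambda^\ell$.

At each $(t,x)$, the Gaussian tail bound gives $P(|\Psi_M|>\lambda)\le2N^{-60}$, while \eqref{orth} and \eqref{hyp} give $\|\Xi_{\ell,M}\|_{L^{12}(\Omega)}\les\lambda^3$. By H\"older's inequality,
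\[
\|\Xi_{\ell,M}-a_\ell\|_{L^6(\Omega)}\le\|\Xi_{\ell,M}\|_{L^{12}(\Omega)}P(|\Psi_M|>\lambda)^{1/12}\les\lambda^3N^{-5}\les_TN^{-4}.
\]
We integrate in $(t,x)$, use $L^6\subset W^{-2/3,6}$, and add \eqref{rate} with $\theta=\frac23$, for which $M^{-\theta/2}=N^{-4}$. The result is
\[
\|b\|_{L^6(\Omega;L^6_TW^{-2/3,6})}\les_TN^{-4}.
\]
By Chebyshev's inequality, the second bound in \eqref{split} fails with probability $O_T(N^{-6})$. The Borel-Cantelli lemma finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{THM:main}}\label{SUB:proof}

Fix a realization of the noise for which \eqref{reg} holds and the conclusion of Lemma \ref{LEM:split} holds for every $T\in\NB$. These conditions have probability one and do not involve the data. By Proposition \ref{PROP:LWP}, we only have to show that $T_*=\infty$.

Suppose that $T_*<\infty$. Fix an integer $T>T_*$, let $K=K(T)$, and choose $t_0\in[0,T_*)$ with
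\begin{equation}\label{t0}
T_*-t_0\le\frac1{4C_0K}\le1.
\end{equation}
Here $C_0\ge1$ is the absolute constant in \eqref{Gron} below, whose derivation uses only $T_*-t_0\le1$. \emph{All implicit constants in this proof are absolute.}

Let $A=\|\vec v(t_0)\|_{\HH^{4/3}}$ and $\lambda=K\log N$. By \eqref{Sob}, we have $E(\pi_N\vec v(t_0))\les N^{4/3}A^2+A^4$. Thus, for every large integer $N$, we have \eqref{split} as well as
\begin{equation}\label{N}
\begin{aligned}
&\|\pi_N^\perp\vec v(t_0)\|_{\HH^{4/3}}\le1,&\qquad&E(\pi_N\vec v(t_0))\le N^{3/2},\\
&1\le\lambda^4\le N^{3/2},&&A^2+2N^{3/2}<N^2.
\end{aligned}
\end{equation}
For such $N$, define $y$ and $w$ on $[t_0,T_*)$ by the linear problems
\begin{align}
\dt^2y+\Delta^2y&=-Q(v;b),&\vec y(t_0)&=\pi_N^\perp\vec v(t_0),\label{yeq}\\
\dt^2w+\Delta^2w&=-v^3-Q(v;a),&\vec w(t_0)&=\pi_N\vec v(t_0).\label{weq}
\end{align}
Their right-hand sides are given, since $v$ is already known. Adding the two Duhamel formulas shows that $v=y+w$.

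Since $v$ is continuous in $L^6$ and $a$ is bounded, the right-hand side of \eqref{weq} is bounded in $L^2$ on compact subintervals of $[t_0,T_*)$. By \eqref{lin} and \eqref{id}, we have $\vec w\in C([t_0,T_*);\HH^2)$, and the function
\[
\EE(t)=N^{3/2}+E(\vec w(t))
\]
is locally absolutely continuous. For almost every $t$,
\begin{equation}\label{dE}
\EE'=\int_{\T^4}\dt w\,\big(w^3-v^3-Q(v;a)\big)dx
\les\EE^{1/2}\big(\|v^3-w^3\|_{L^2}+\|Q(v;a)\|_{L^2}\big).
\end{equation}
Note also that $\|\vec w\|_{\HH^2}^2\les\EE$, because $\|w\|_{L^2}^2\le\|w\|_{L^4}^2\les\EE^{1/2}\le\EE$.

The continuous function $\|\vec v(t)\|_{\HH^{4/3}}^2+\EE(t)$ is smaller than $N^2$ at $t_0$ by \eqref{N}, and it is unbounded by \eqref{BA}. Let $t_1\in(t_0,T_*)$ be the first time at which it equals $N^2$. Then
\begin{equation}\label{boot}
\|\vec v\|_{\HH^{4/3}}\le N\quad\text{and}\quad\EE^{1/2}\le N\qquad\text{on }J=[t_0,t_1].
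\end{equation}

We first estimate $y$. By \eqref{Q1}, \eqref{boot}, and \eqref{split},
\[
\|Q(v;b)\|_{L^1_JH^{-2/3}}\les N^2\cdot N^{-3}=N^{-1}.
\]
The data in \eqref{yeq} have norm at most $1$ in $\HH^{4/3}$. Their frequencies exceed $N$, so they have norm at most $N^{-1}$ in $\HH^{1/3}$. Hence \eqref{lin} gives
\begin{equation}\label{y}
\|\vec y\|_{\HH^{4/3}}\les1\quad\text{and}\quad\|\vec y\|_{\HH^{1/3}}\les N^{-1}\qquad\text{on }J.
\end{equation}

We turn to the two norms in \eqref{dE}, for $t\in J$. Pointwise, $|v^3-w^3|\les w^2|y|+|y|^3$. By H\"older's inequality, \eqref{Sob}, \eqref{y}, and \eqref{boot},
\[
\|v^3-w^3\|_{L^2}\les\|w\|_{L^{24}}^2\|y\|_{L^{12/5}}+\|y\|_{L^6}^3\les N^{-1}\EE+1\les\EE^{1/2}.
\]
Next, \eqref{split} gives $|Q(v;a)|\les\lambda v^2+\lambda^2|v|+\lambda^3\les\lambda(w^2+y^2+\lambda^2)$. By \eqref{Sob}, \eqref{y}, and \eqref{N},
\[
\|Q(v;a)\|_{L^2}\les\lambda\big(\|w\|_{L^4}^2+\|y\|_{L^4}^2+\lambda^2\big)\les\lambda\,\EE^{1/2}.
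\]
Inserting these two bounds into \eqref{dE}, we find an absolute constant $C_0\ge1$ such that
\begin{equation}\label{Gron}
\EE'\le C_0K(\log N)\,\EE\qquad\text{almost everywhere on }J.
\end{equation}

Gronwall's inequality, \eqref{N}, and \eqref{t0} now yield
\[
\EE(t_1)\le2N^{3/2}\cdot N^{C_0K(t_1-t_0)}\le2N^{7/4}.
\]
By the definition of $t_1$, the identity $v=y+w$, and \eqref{y}, it follows that
\[
N^2=\|\vec v(t_1)\|_{\HH^{4/3}}^2+\EE(t_1)\les\|\vec y(t_1)\|_{\HH^{4/3}}^2+\EE(t_1)\les N^{7/4}.
\]
This is false for large $N$. Therefore $T_*=\infty$, and Theorem \ref{THM:main} is proved.\qed

\begin{thebibliography}{99}

\bibitem{Bourgain}
J.~Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), no.~5, 253--283.

\bibitem{BT}
N.~Burq, N.~Tzvetkov, \emph{Probabilistic well-posedness for the cubic wave equation}, J. Eur. Math. Soc. 16 (2014), 1--30.

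\bibitem{CLL}
A.~Chapouto, G.~Li, R.~Liu, \emph{Global dynamics for the stochastic nonlinear beam equations on the four-dimensional torus}, Proc. Roy. Soc. Edinburgh Sect. A (2024), doi:10.1017/prm.2024.87; arXiv:2312.13901. Theorem numbers refer to the arXiv version.

\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{DPD}
G.~Da Prato, A.~Debussche, \emph{Strong solutions to the stochastic quantization equations}, Ann. Probab. 31 (2003), 1900--1916.

\bibitem{GP}
I.~Gallagher, F.~Planchon, \emph{On global solutions to a defocusing semi-linear wave equation}, Rev. Mat. Iberoam. 19 (2003), 161--177.

\bibitem{GH}
M.~Gubinelli, M.~Hofmanov\'a, \emph{Global solutions to elliptic and parabolic $\Phi^4$ models in Euclidean space}, Comm. Math. Phys. 368 (2019), 1201--1266.

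\bibitem{GKO}
M.~Gubinelli, H.~Koch, T.~Oh, \emph{Renormalization of the two-dimensional stochastic nonlinear wave equations}, Trans. Amer. Math. Soc. 370 (2018), 7335--7359.

\bibitem{GKOT}
M.~Gubinelli, H.~Koch, T.~Oh, L.~Tolomeo, \emph{Global dynamics for the two-dimensional stochastic nonlinear wave equations}, Int. Math. Res. Not. (2022), no.~21, 16954--16999.

\bibitem{HR}
M.~Hairer, T.~Rosati, \emph{Global existence for perturbations of the 2D stochastic Navier--Stokes equations with space-time white noise}, Ann. PDE 10 (2024); arXiv:2301.11059.

\bibitem{Janson}
S.~Janson, \emph{Gaussian Hilbert spaces}, Cambridge Tracts in Mathematics 129, Cambridge University Press, 1997.

\bibitem{LLO}
R.~Liu, S.~Liu, T.~Oh, \emph{Hyperbolic $O(N)$ linear sigma model and its mean-field limit}, arXiv:2511.21950.

\bibitem{Nelson}
E.~Nelson, \emph{A quartic interaction in two dimensions}, in: Mathematical Theory of Elementary Particles, MIT Press, 1966, 69--73.

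\bibitem{Taylor}
M.~E.~Taylor, \emph{Partial differential equations III. Nonlinear equations}, 2nd ed., Applied Mathematical Sciences 117, Springer, 2011.

\bibitem{Tolomeo}
L.~Tolomeo, \emph{Global well-posedness of the two-dimensional stochastic nonlinear wave equation on an unbounded domain}, Ann. Probab. 49 (2021), 1402--1426.

\end{thebibliography}

\end{document}
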